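\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\EP}{\mathbf{E}_{\Psi}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ep}{\varepsilon}
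\newcommand{\vp}{\varphi}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cor}{\operatorname{Cor}}

\title{Two-term moment asymptotics for the parabolic Anderson model with rough dependence in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parabolic Anderson model on the line, with a Gaussian noise that is white in time and fractional in space with Hurst parameter $H\in(\frac14,1)$. We determine the first two terms in the growth of $\log\be[u(t,x)^p]$ as the real number $p$ tends to infinity, both at a fixed time and for the Lyapunov exponents. The second term is a Bogoliubov energy. We identify it without assuming that the underlying variational problem has a unique or nondegenerate maximizer. We also obtain a two-term upper tail estimate, and matching moment bounds for all $p>0$ and all $t>0$.
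\end{abstract}

\section{Introduction}

Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} considered the parabolic Anderson model
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac\kappa2\frac{\partial^2u}{\partial x^2}+u\,\dot W,\qquad u(0,\cdot)\equiv1,
\end{equation}
where $\dot W$ is white in time and fractional in space, with Hurst parameter $\frac14<H<\frac12$. For integers $n\ge2$, their Theorem 4.3 places $\log\be[u(t,x)^n]$ between two multiples of $n^{1+1/H}\kappa^{1-1/H}t$, up to an additive term that does not depend on $t$.

This result has been sharpened in two directions. Huang, L\^e and Nualart \cite{HLN} expressed the Lyapunov exponent of each integer order $n$ as the top of the spectrum of an $n$-body operator. Chen, Hu, Nualart and Tindel \cite{CHNT} found the exact coefficient $\ce$ of $n^{1+1/H}$ as $n\to\infty$, and deduced the leading order of the upper tail; see \cite{Ch16} for smoother noises. For white and Riesz noises on general spaces, \cite{BCCK} proves that the exponents of real order $p\ge1$ exist, and estimates them up to constants for $p\ge2$. To our knowledge, nothing beyond the leading term is known except in the integrable case $H=\frac12$ \cite{Ch15,DT,GL}.

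We find the next term for every $H\in(\frac14,1)$. With $T=(p-1)^{1/H}\kappa^{1-1/H}t$, Theorem \ref{thm:main} states that for all real $p\ge2$ and all $t\ge0$,
\[
\big(p\ce+\cb-\ep(p)\big)T\le\log\be[u(t,x)^p]\le\big(p\ce+\cb+\ep(p)\big)T+Cp\log(2+T),
\]
where $\ep(p)\to0$ as $p\to\infty$. The constant $\cb\in(0,\infty)$ is given in Definition \ref{def:B}. Thus the relative error $o(1)$ in \cite{CHNT} is reduced to $o(1/p)$. A two-term expansion of the upper tail follows (Corollary \ref{cor:tail}). We also find the order of $\log\be[u(t,x)^p]$ in the whole range $p>0$, $t>0$ (Theorem \ref{thm:allp}). In particular, the moments of order $p\in(0,1)$ decay exponentially.

The main step, carried out in Section \ref{sec:eigen}, is to expand the energy of $n$ mean-field bosons up to $o(1)$. Expansions of this kind were proved for trapped gases in \cite{LNSS,NS}, and for translation-invariant gases by Brooks and Seiringer \cite{BS}. The theorem of \cite{BS} assumes that the Hartree optimizer is unique and nondegenerate up to translations, and that the absolute value of the interaction is bounded by the kinetic energy. For $H<\frac12$ the last assumption fails, and we know no proof of the first two. Our argument needs none of them. In this respect it resembles Melin's inequality \cite{Me} in finite dimensions.

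We localize the empirical measure twice. The first localization extends the regularized median of \cite{BS} to all quantiles, and the second acts at the scale $n^{-1/2}$. We then expand around the ground state in the potential created by the localized state itself, and conclude with a Cram\'er--Rao inequality. This method does not give a rate for $\ep(p)$, and it does not decide whether the optimizer is unique.

\section{Preliminaries}

Throughout, $\frac14<H<1$. We write $\nu(f)$ for the integral of $f$ against a measure or a density $\nu$, and $\hk_t$ for the centered Gaussian density of variance $t$. The constants $c,C>0$ may change from line to line.

The noise has covariance $\be[W(\phi)W(\psi)]=\int_0^\infty\langle\phi(s),\psi(s)\rangle_\gamma\,ds$, where
\[
\langle f,g\rangle_\gamma=c_H\int_\R\cf f(\xi)\overline{\cf g(\xi)}\,|\xi|^{1-2H}d\xi=\int_\R f\,(\gamma*g)\,dx,\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
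\]
Here $\cf f(\xi)=\int e^{-i\xi x}f(x)dx$, and $\gamma$ is the distributional derivative of $k(x)=H\operatorname{sgn}(x)|x|^{2H-1}$. Equation \eqref{spde} has a unique mild It\^o solution, given by a Wiener chaos expansion that converges in $L^2(\Omega)$ for every $t$; see \cite[Theorem 3.4]{HHLNT} and \cite[Section 3]{HLN}.

If $W$ is replaced by $\sqrt\theta\,W$, then by scaling the law of $u(t,x)$ depends only on $\theta^{1/H}\kappa^{1-1/H}t$. We therefore take $\kappa=1$ in all proofs. The $m$th chaos of $u(t,x)$ then has variance $a_mt^{mH}$, with $a_1>0$, and
\[
\mm(t):=\be[u(t,x)^2]=1+\sum_{m\ge1}a_mt^{mH}<\infty .
\]

Since $H>\frac14$, the function $k$ is locally square integrable. Cutting it off smoothly near the origin, we may write, for any $\delta>0$,
\begin{equation}\label{split}
\gamma=v+\ell',\qquad\|\ell\|_1+\|\ell\|_2\le\delta .
\end{equation}
Here $\ell$ is odd and compactly supported, while $v\in C_0(\R)$ is even and smooth with $v'\in L^1\cap L^\infty$. Hence, for $f\in L^1\cap H^1(\R)$,
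\begin{equation}\label{conv}
\gamma*f\in C_0(\R),\qquad\|\gamma*f\|_\infty\le\|v\|_\infty\|f\|_1+\delta\|f'\|_2 .
\end{equation}
For $\Psi\in H^1(\R^n)$ with $\|\Psi\|_2=1$, we define $\int\ell'(x_1-x_2)\Psi^2$ by an integration by parts. The inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$, applied in the variable $x_1$, gives
\begin{equation}\label{form}
\int\ell(x_1-x_2)^2\Psi^2\le\|\ell\|_2^2\,\|\partial_1\Psi\|_2,\qquad
\Big|\int\ell'(x_1-x_2)\Psi^2\Big|\le2\|\ell\|_2\,\|\partial_1\Psi\|_2^{3/2}.
\end{equation}

We now introduce two variational problems. Set
\[
J(g)=\frac12\|g^2\|_\gamma^2-\frac12\|g'\|_2^2,\qquad
Q_n(\Psi)=\frac1{n-1}\sum_{i<j}\int\gamma(x_i-x_j)\Psi^2-\frac12\int|\nabla\Psi|^2 .
\]
Let $\ce$ and $\Lambda_n$ be the suprema of $J$ and $Q_n$ over real $H^1$ functions of unit $L^2$ norm. Both are finite by \eqref{form}, and $\Lambda_n\ge n\ce$ because $Q_n(g^{\otimes n})=nJ(g)$. Symmetrizing $\Psi^2$ does not decrease $Q_n$, so $\Lambda_n$ is also the supremum over symmetric Lipschitz functions with compact support. If $\Psi$ is symmetric and normalized, with $Q_n(\Psi)\ge-n$, and $\rho$ is the marginal density of $\Psi^2$, then the Cauchy--Schwarz inequality and \eqref{form} give
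\begin{equation}\label{kin}
\|(\sqrt\rho)'\|_2\le\|\partial_1\Psi\|_2\le C .
\end{equation}
The next lemma is a standard concentration-compactness argument \cite{Li}.

\begin{lemma}\label{lem:compact}
We have $\ce>0$. If $g_n\ge0$, $\|g_n\|_2=1$ and $J(g_n)\to\ce$, then, after translations, a subsequence converges in $L^2$ to a maximizer of $J$.
\end{lemma}

\begin{proof}
Under the dilation $g\mapsto a^{1/2}g(a\,\cdot)$, the two terms of $J$ are multiplied by $a^{2-2H}$ and $a^2$. This gives $\ce>0$, and also $J(g)\le\|g\|_2^{2+2/H}\ce$ for all $g\in H^1$.

The sequence $g_n$ is bounded in $H^1$ by \eqref{form}. If $\|g_n\|_\infty\to0$ along a subsequence, then $v*g_n^2\to0$ uniformly. Hence $\|g_n^2\|_\gamma\to0$ by \eqref{split} and \eqref{form}, which contradicts $\ce>0$. After translations and extraction, $g_n$ therefore converges to some $g\ne0$, weakly in $H^1$ and locally uniformly.

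Put $h_n=g_n-g$. Then $gh_n\to0$ in $L^1$, so $\gamma*(gh_n)\to0$ uniformly by \eqref{conv}. Also $\langle g^2,h_n^2\rangle_\gamma\to0$, because $\gamma*g^2\in C_0$. With $s=\|g\|_2^2$ we get
\[
J(g_n)=J(g)+J(h_n)+o(1)\le\big(s^{1+1/H}+(1-s)^{1+1/H}\big)\ce+o(1).
\]
Thus $s=1$ and $J(g)=\ce$.
\end{proof}

Let $\cm$ be the set of nonnegative maximizers. Fix $\vp\in\cm$ and put $\mu=\vp^2$. The Euler--Lagrange equation is
\[
\tfrac12\vp''+(\gamma*\mu)\vp=\beta\vp,\qquad\beta=\ce+\tfrac12\|\mu\|_\gamma^2>0 .
\]
Hence $\vp>0$, and $\beta$ is the top eigenvalue of $\frac12\Delta+\gamma*\mu$. This eigenvalue is simple and isolated, since $\gamma*\mu\in C_0$.

Write $\bar f=f-\mu(f)$. Let $L_0^2(\mu)$ be the space of centered functions in $L^2(\mu)$, with inner product $\langle\cdot,\cdot\rangle$. On its dense subspace $\cc=\{\bar f:f\in C_c^\infty(\R)\}$, consider the forms
\[
A(f,g)=\tfrac12\mu(f'g'),\qquad K(f,g)=\langle f\mu,g\mu\rangle_\gamma .
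\]
We also write $A$ for the self-adjoint operator on $L^2_0(\mu)$ associated with the first form. It is unitarily equivalent to $\beta-\frac12\Delta-\gamma*\mu$ on $\vp^\perp$, so $A\ge c>0$. For normalized $g$, an integration by parts gives
\[
J(g)=\ce-\tfrac12\mu\big(|(g/\vp)'|^2\big)+\tfrac12\|g^2-\mu\|_\gamma^2 .
\]
Taking $g$ proportional to $\vp(1+sf)$ and letting $s\to0$, we find that $2K\le A$ on $\cc$.

\begin{definition}\label{def:B}
For a finite-dimensional subspace $F\subset\cc$, let $A_F$ and $K_F$ be the matrices of the two forms in an orthonormal basis of $F$. We set
\[
\cb(\vp)=\sup_F\ \frac12\Tr\Big[A_F-K_F-\big(A_F^{1/2}(A_F-2K_F)A_F^{1/2}\big)^{1/2}\Big],\qquad\cb=\sup_{\vp\in\cm}\cb(\vp).
\]
\end{definition}

This is the Galerkin form of Bogoliubov's trace formula. Any one-dimensional $F$ shows that $\cb>0$.

\section{Expansion of the principal eigenvalue}\label{sec:eigen}

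In this section we prove that $\Lambda_n=n\ce+\cb+o(1)$. We first show that, for suitably localized states, the interaction can be replaced by a kernel of finite rank. Until the proof of Theorem \ref{thm:eigen}, a maximizer $\vp\in\cm$ is fixed, and constants may depend on it.

\subsection{Correlation estimates}

We call $\nu$ a \emph{reference density} if $\sqrt\nu$ is the normalized positive ground state of $\frac12\Delta+V$, where $V\in C_0$ and $\|V-\gamma*\mu\|_\infty\le\beta/4$. The corresponding eigenvalue $\beta_V$ satisfies $|\beta_V-\beta|\le\beta/4$. Uniformly over reference densities,
\begin{equation}\label{tails}
\nu(0)\le C,\qquad|\nu'|\le C\nu,\qquad\nu(z)\le Ce^{-c|z-x|}\nu(x)\quad\text{if }0\le x\le z\text{ or }z\le x\le0 .
\end{equation}
Indeed, $b=\nu'/(2\nu)$ solves $b'=2(\beta_V-V)-b^2$ on the whole line. If $b^2$ exceeded $2\|\beta_V-V\|_\infty$ somewhere, then $b$ would blow up in one direction. Moreover, $2(\beta_V-V)\ge\beta/2$ outside a fixed interval. If $b>-\sqrt{\beta/2}$ at a point to the right of this interval, then $b$ is eventually positive, which contradicts $\nu\in L^1$. The left side is treated in the same way, and \eqref{tails} follows.

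For a reference density $\nu$, define
\[
\ct f(x)=\frac1{\nu(x)}\int_x^\infty(f-\nu(f))\,\nu\,dz=-\frac1{\nu(x)}\int_{-\infty}^x(f-\nu(f))\,\nu\,dz .
\]
By \eqref{tails},
\begin{equation}\label{Tbound}
|\ct f(x)|+|\nu(f)|\le C\int_\R\big(e^{-c|z-x|}+e^{-c|z|}\big)|f(z)|\,dz .
\end{equation}
When $\nu=\mu$, we have $\ct f=\frac12(A^{-1}\bar f)'$, and therefore
\begin{equation}\label{TA}
\mu(\ct f\,g')=\langle\bar f,\bar g\rangle,\qquad\mu(\ct f\,\ct g)=\tfrac12\langle\bar f,A^{-1}\bar g\rangle .
\end{equation}

By a \emph{state} we mean a normalized symmetric function $\Psi=\Phi\,(\sqrt\nu)^{\otimes n}$ with $\Phi$ bounded and Lipschitz. We write $\EP$ for expectation under $\Psi^2dx$, and $\rho$ for the marginal density. We also set
\[
X=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad\theta_j=\frac{\partial_j\Phi}{\Phi},\qquad D=\int|\nabla\Phi|^2d\nu^{\otimes n}=n\,\EP\theta_1^2 .
\]
Integration by parts gives
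\begin{gather}
\int|\nabla\Psi|^2=D+2n\big(\rho(V)-\beta_V\big),\label{gs}\\
\EP\big[(f(x_j)-\nu(f))\,U\big]=\EP\big[\ct f(x_j)\,(\partial_jU+2\theta_jU)\big].\label{ibp}
\end{gather}
In \eqref{ibp}, $f$ is bounded and may depend on the other variables, and $U$ is bounded and Lipschitz in $x_j$.

We consider symmetric kernels $w(x,y)=w_0(x,y)+\ell'(x-y)$, where $w_0$ is bounded and continuous and $\ell\in L^1\cap L^2$. The kernel $\gamma(x-y)$, simply denoted by $\gamma$, is one of them. Let $\bar w$ be $w$ centered in both variables with respect to $\nu$, and put
\[
r_w=\ct_x\bar w,\qquad q_w=\ct_y r_w,\qquad\Cor(w)=n\big(\EP w(x_1,x_2)-\rho^{\otimes2}(w)\big).
\]
Suppose that $w=\ell'(x-y)$. Integrating by parts in the definition of $\ct_x$ and using \eqref{tails} gives $\ct_xw=-\ell(x-y)+O(\|\ell\|_1)$. By \eqref{Tbound} it follows that
\begin{equation}\label{uv}
|r_w(x,y)+\ell(x-y)|+|q_w(x,y)|\le C\|\ell\|_1\qquad\text{when }w=\ell'(x-y).
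\end{equation}

\begin{lemma}\label{lem:cor}
Let $\Psi$ be a state and $Z=\sum_{j\ge2}r_w(x_1,x_j)$. Then
\begin{equation}\label{first}
n\,|\EP\bar w(x_1,x_2)|\le4D^{1/2}\big(\EP Z^2/n\big)^{1/2}.
\end{equation}
Suppose moreover that $\EP r_w(x_1,x_2)^2\le\alpha^2$, and that $X(q_w(z,\cdot)^2)\le\alpha^2$ on the support of $\Psi$ for every $z\in\R$. Then $|\Cor(w)|\le16\alpha(1+D)$.
\end{lemma}

\begin{proof}
By \eqref{form} and \eqref{uv}, all the quantities involved are continuous in $\ell\in L^1\cap L^2$. We may thus assume that $w$ is bounded and continuous. Formula \eqref{ibp} in the variable $x_1$ gives $(n-1)\EP\bar w(x_1,x_2)=2\EP[\theta_1Z]$, which proves \eqref{first}.

Write $r_j=r_w(x_1,x_j)$, $q_j=q_w(x_1,x_j)$ and $a=\EP\sum_{j\ge2}r_j^2\le n\alpha^2$. The function $r_w$ is centered in its second variable, and $Z-r_j$ does not depend on $x_j$. Using \eqref{ibp} in $x_j$, and then $\sum_jq_j^2\le n\alpha^2$, we get
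\[
\EP Z^2=a+2\sum_{j\ge2}\EP\big[q_j\theta_j(Z-r_j)\big]\le a+2D^{1/2}\big(2n\alpha^2(\EP Z^2+a)\big)^{1/2}.
\]
Hence $\EP Z^2\le3a+8n\alpha^2D$, and the right side of \eqref{first} is at most $12\alpha(1+D)$.

Next, let $x$ and $x'$ be independent with law $\Psi^2$. Two applications of \eqref{ibp} with $U=1$ give
\[
n\,|\rho^{\otimes2}(\bar w)|=4n\,\big|\be[q_w(x_1,x_1')\,\theta_1(x)\,\theta_1(x')]\big|\le4D\,\rho^{\otimes2}(q_w^2)^{1/2}\le4\alpha D .
\]
Since $\Cor(w)=\Cor(\bar w)$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $\eta>0$, there are functions $f_1,\dots,f_m\in C_c^\infty(\R)$ and signs $\sigma_a$ such that the kernel
\[
w(x,y)=\gamma(x-y)-\sum_{a=1}^m\sigma_af_a(x)f_a(y)
\]
satisfies, for every reference density,
\[
|r_w(x,y)|\le|\ell(x-y)|+\omega(y),\qquad|q_w(x,y)|\le\omega(y).
\]
Here $\|\ell\|_2\le\eta$, and $\omega$ is a bounded continuous function with $\mu(\omega^2)\le\eta^2$. Neither depends on the reference density.
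\end{lemma}

\begin{proof}
Use \eqref{split} and fix $L>0$. Choose $L'>L$ such that $|v(z)|\le\delta$ for $|z|\ge L'-L$. Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-L',L']$. By polynomial approximation and diagonalization, $v(x-y)\zeta(x)\zeta(y)$ is uniformly within $\delta$ of a sum $\sum_a\sigma_af_a(x)f_a(y)$. Then $w=w_0+\ell'(x-y)$ with
\[
|w_0(x,y)|\le2\delta+\|v\|_\infty\1_{\{|y|>L\}}.
\]
By \eqref{Tbound} and \eqref{uv}, both $|r_w+\ell(x-y)|$ and $|q_w|$ are bounded by
\[
C\delta+C\|v\|_\infty\big(e^{-cL}+\1_{\{|y|>L/2\}}\big).
\]
Take $\delta$ small, then $L$ large, and let $\omega$ be a suitable continuous majorant of this function.
\end{proof}

\subsection{A Gaussian formula for the second constant}

In this subsection $\nu=\mu$. Let $\mathcal R$ be the space of self-adjoint operators $R$ on $L_0^2(\mu)$ for which $A^{1/2}R$ is Hilbert--Schmidt, normed by $\|A^{1/2}R\|_\HS$. In terms of kernels, $\|A^{1/2}R\|_\HS^2=\frac12\int(\partial_xR)^2d\mu^{\otimes2}$. Since $\cc$ is a form core for $A$, the symmetric tensors over $\cc$ are dense in $\mathcal R$. Define
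\[
[w,R]=\int r_w\,\partial_xR\,d\mu^{\otimes2}.
\]
By \eqref{TA}, $[f\otimes f,R]=\langle\bar f,R\bar f\rangle$, and $[\gamma,g\otimes g]=K(g,g)$ for $g\in\cc$. The kernel $w$ of Lemma \ref{lem:rank} satisfies
\begin{equation}\label{small}
\|r_w\|_{L^2(\mu^{\otimes2})}\le C\eta,\qquad|[w,R]|\le C\eta\,\|A^{1/2}R\|_\HS .
\end{equation}
In particular, $[\gamma,\cdot]$ is continuous on $\mathcal R$. For a positive invertible operator $S=I+R$ with $R\in\mathcal R$, set
\[
G(S)=\frac12[\gamma,R]-\frac14\|A^{1/2}RS^{-1/2}\|_\HS^2 .
\]

\begin{lemma}\label{lem:gauss}
We have $\cb(\vp)=\sup_SG(S)$. The supremum may be restricted to operators $S=S_F\oplus I$, where $S_F$ acts on a finite-dimensional subspace $F\subset\cc$.
\end{lemma}

\begin{proof}
The second assertion follows from density and the continuity of $G$. For such an $S$,
\[
G(S)=\frac12\Tr(A_F-K_F)-\frac14\Tr\big[(A_F-2K_F)S_F+A_FS_F^{-1}\big].
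\]
Put $S_F=A_F^{1/2}\Sigma A_F^{1/2}$ and $M=A_F^{1/2}(A_F-2K_F)A_F^{1/2}\ge0$. The last trace becomes $\Tr[M\Sigma+\Sigma^{-1}]$, whose infimum over $\Sigma>0$ is $2\Tr M^{1/2}$.
\end{proof}

\subsection{The two-term expansion}

\begin{theorem}\label{thm:eigen}
The constant $\cb$ is finite, it equals $\cb(\vp)$ for some $\vp\in\cm$, and
\[
\lim_{n\to\infty}(\Lambda_n-n\ce)=\cb .
\]
\end{theorem}

\begin{proof}
We prove the lower bound in Step 1 and the upper bound in Steps 2 to 4.

\medskip\noindent\textit{Step 1: Lower bound.}
Take any $\vp\in\cm$ and let $\nu=\mu$. Let $e_1,\dots,e_d$ be an orthonormal basis of a subspace $F\subset\cc$, and let $\mathsf N$ be the standard Gaussian measure on $\R^d$. For $\chi\in C_c^\infty(\R^d)$ with $\mathsf N(\chi^2)=1$, consider the state given by
\[
\Phi=z_n\,\chi\big(\sqrt nX(e_1),\dots,\sqrt nX(e_d)\big),
\]
where $z_n$ is a normalizing constant. By \eqref{gs},
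\[
Q_n(\Psi)=n\ce-\frac12D+\frac n2\,\EP\bar\gamma(x_1,x_2).
\]
Apply the central limit theorem and the law of large numbers under $\mu^{\otimes n}$. They give $z_n\to1$ and $\frac12D\to\mathsf N(\nabla\chi\cdot A_F\nabla\chi)$. For $f\in C_c^\infty$ they also give
\[
n\,\EP[\bar f(x_1)\bar f(x_2)]=\frac n{n-1}\,\EP\big[nX(\bar f)^2-X(\bar f^2)\big]\longrightarrow\langle\bar f,R_\chi\bar f\rangle,
\]
where $R_\chi=\sum_{a,b}\big(\mathsf N(y_ay_b\chi^2)-\delta_{ab}\big)e_a\otimes e_b$. The required uniform integrability holds because $\Phi$ is uniformly bounded and $\sqrt nX(\bar f)$ has bounded fourth moments under $\mu^{\otimes n}$.

For the remainder $w$ of Lemma \ref{lem:rank}, the terms of $Z$ are orthogonal under $\mu^{\otimes n}$. Thus $\EP Z^2\le Cn\eta^2\|\Phi\|_\infty^2$ by \eqref{small}. We use \eqref{first} and \eqref{small}, and let $\eta\to0$, to obtain
\[
\liminf_{n\to\infty}(\Lambda_n-n\ce)\ge\frac12[\gamma,R_\chi]-\mathsf N(\nabla\chi\cdot A_F\nabla\chi).
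\]
Finally, by smooth cutoffs, let $\chi^2$ approach the density with respect to $\mathsf N$ of the centered Gaussian law with covariance $S_F$. The right side tends to
\[
\tfrac12\Tr K_F(S_F-I)-\tfrac14\Tr A_F(S_F+S_F^{-1}-2I)=G(S_F\oplus I).
\]
Lemma \ref{lem:gauss} now shows that $\liminf(\Lambda_n-n\ce)\ge\cb$.

\medskip\noindent\textit{Step 2: Localization of the quantiles.}
We use the IMS formula in the following form. Let $\Psi$ be normalized, symmetric, Lipschitz and compactly supported. Let $\Theta$ be a symmetric Lipschitz function, and let $h>0$. Then there is a function $\tilde\Psi$ of the same kind as $\Psi$, supported in the support of $\Psi$, such that $\Theta$ varies by at most $2h$ on the support of $\tilde\Psi$ and
\begin{equation}\label{ims}
Q_n(\tilde\Psi)\ge Q_n(\Psi)-Ch^{-2}\|\nabla\Theta\|_\infty^2 .
\end{equation}
Indeed, take a smooth $\chi$ supported in $[-1,1]$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1$, and put $\chi_i=\chi(\Theta/h-i)$. Then $\sum_iQ_n(\chi_i\Psi)=Q_n(\Psi)-\frac12\sum_i\int|\nabla\chi_i|^2\Psi^2$, so one of the normalized functions $\chi_i\Psi$ satisfies \eqref{ims}.

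We work along a subsequence on which $\Lambda_n-n\ce$ tends to its upper limit. Put $d=\lfloor n^{1/8}\rfloor$. Divide the order statistics of $x_1,\dots,x_n$ into $d$ consecutive blocks, whose sizes differ by at most one. Let $\Theta_i$ be the average of the $i$th block, so that $|\nabla\Theta_i|^2\le2d/n$. Starting from a near maximizer of $Q_n$, apply \eqref{ims} to each $\Theta_i$ with $h=1/d$. The total cost is $O(d^4/n)$. We obtain functions $\Psi_n^0$, with marginals $\rho_n^0$, such that $Q_n(\Psi_n^0)\ge\Lambda_n-o(1)$.

Let $X$ and $X'$ be the empirical measures of two points in the support of $\Psi_n^0$. Each $\Theta_i$ lies between the two neighboring blocks. Hence, for all $z$,
\[
X'\big((-\infty,z]\big)\le X\big((-\infty,z+2/d]\big)+C/d ,
\]
and the same holds with $X$ and $X'$ exchanged. Integrating against $f'$ and averaging over $X'$, we get
\begin{equation}\label{conc}
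|X(f)-\rho_n^0(f)|\le\frac Cd\big(\|f'\|_1+\|f'\|_\infty\big)\qquad\text{on the support of }\Psi_n^0 .
\end{equation}
Applied to the translates of $v$, this shows that $\Cor(v(x-y))=o(n)$ for $\Psi^0_n$. By \eqref{form} and \eqref{kin}, $|\Cor(\ell'(x-y))|\le C\delta n$. Since $\delta$ is arbitrary, $\Cor(\gamma)=o(n)$. Using \eqref{kin} again,
\[
J\big(\sqrt{\rho_n^0}\big)\ge\frac1nQ_n(\Psi_n^0)-o(1)\ge\ce-o(1).
\]
By Lemma \ref{lem:compact}, after translations and extraction, $\rho_n^0\to\mu=\vp^2$ in $L^1$ for some $\vp\in\cm$. This $\vp$ is fixed from now on. By \eqref{conc},
\begin{equation}\label{weak}
X\to\mu\ \text{ weakly, uniformly on the support of }\Psi_n^0 .
\end{equation}

\medskip\noindent\textit{Step 3: Localization of the fluctuations.}
Consider any normalized symmetric Lipschitz functions $\Psi_n$, supported in the support of $\Psi_n^0$, with $Q_n(\Psi_n)\ge-n$. By \eqref{weak} and \eqref{kin}, their marginals $\rho_n$ converge to $\mu$ in $L^1$ and are bounded in $H^1$. By \eqref{conv}, the potentials $V_n=\gamma*\rho_n$ converge uniformly to $\gamma*\mu$.

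For large $n$, let $\nu_n$ be the reference density associated with $V_n$. We regard $\Psi_n$ as a state relative to $\nu_n$, and write $D_n$, $\ct_n$ and $\Cor_n$ for the corresponding objects. Since $\beta$ is a simple isolated eigenvalue, $\sqrt{\nu_n}\to\vp$ in $H^1$. Hence $\ct_nf\to\ct f$ boundedly and locally uniformly for $f\in C_c^\infty$, where $\ct$ refers to $\mu$.

We have $\rho_n(V_n)=\|\rho_n\|_\gamma^2$ and
\[
\beta_{V_n}-\tfrac12\|\rho_n\|_\gamma^2=J(\sqrt{\nu_n})-\tfrac12\|\rho_n-\nu_n\|_\gamma^2\le\ce .
\]
Formula \eqref{gs} therefore gives
\begin{equation}\label{energy}
Q_n(\Psi_n)-n\ce\le\tfrac12\Cor_n(\gamma)-\tfrac12D_n .
\end{equation}
Let $w$ be the remainder of Lemma \ref{lem:rank} for a given $\eta$. By \eqref{form}, \eqref{kin} and \eqref{weak}, Lemma \ref{lem:cor} applies with $\alpha=C\eta$ when $n$ is large. Thus
\begin{equation}\label{rem}
|\Cor_n(w)|\le C_*\eta(1+D_n)\qquad\text{for all large }n,
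\end{equation}
where $C_*$ depends only on $H$ and $\vp$. Let $S_n(f,g)$ be the covariance of $\sqrt nX(f)$ and $\sqrt nX(g)$ under $\Psi_n^2$. Then
\begin{equation}\label{rankone}
\Cor_n(f\otimes f)=\frac n{n-1}\big(S_n(f,f)-\rho_n(f^2)+\rho_n(f)^2\big).
\end{equation}

We now choose $\Psi_n$. Fix $\ep\in(0,1)$, and take the functions $f_a$ of Lemma \ref{lem:rank} for $\eta=1/(2C_*)$. The statistics $\sqrt nX(f_a)$ have Lipschitz constants at most $\|f_a'\|_\infty$. Starting from $\Psi_n^0$, apply \eqref{ims} to each of them, with a large $h$ independent of $n$. We obtain $\Psi_n$ such that
\[
Q_n(\Psi_n)\ge\Lambda_n-\ep-o(1),\qquad S_n(f_a,f_a)\le h^2 .
\]
Now \eqref{energy}, \eqref{rem} and \eqref{rankone} yield, for large $n$,
\[
0\le\Lambda_n-n\ce\le C_\ep-\tfrac14D_n .
\]
So both $D_n$ and $\Lambda_n-n\ce$ are bounded.

\medskip\noindent\textit{Step 4: Passage to the limit.}
Let $f_a,g_a$ now be finitely many arbitrary functions in $C_c^\infty$, and put $U_a=\sqrt n\,(X(f_a)-\rho_n(f_a))$. By \eqref{ibp},
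\[
S_n(g_a,f_a)-\rho_n(\ct_ng_a\,f_a')=\frac2{\sqrt n}\sum_j\be_{\Psi_n}\big[\theta_j\,\ct_ng_a(x_j)\,U_a\big].
\]
Summing over $a$ and using $2st\le s^2+t^2$, we obtain the Cram\'er--Rao inequality
\begin{equation}\label{CR}
\sum_a\big(S_n(g_a,f_a)-\rho_n(\ct_ng_a\,f_a')\big)\le D_n+\sum_{a,b}\be_{\Psi_n}\big[X(\ct_ng_a\,\ct_ng_b)\,U_aU_b\big].
\end{equation}
By \eqref{TA} and \eqref{weak}, $\rho_n(\ct_ng_a\,f_a')\to\langle\bar g_a,\bar f_a\rangle$. Likewise $X(\ct_ng_a\,\ct_ng_b)\to\frac12\langle\bar g_a,A^{-1}\bar g_b\rangle$, uniformly on the support.

First take a single pair $f$ and $g=sf$, where $\langle\bar f,\bar f\rangle=1$ and $s>0$ is the bottom of the spectrum of $A$. This gives
\[
\limsup S_n(f,f)\le2+2s^{-1}\limsup D_n .
\]
From now on, take limits along a free ultrafilter. Then $D_n\to D_\infty<\infty$, and $S_n(f,g)\to\langle\bar f,S\bar g\rangle$ for a bounded operator $S\ge0$ on $L_0^2(\mu)$. With $R=S-I$ and $N=\sum_a\bar g_a\otimes\bar f_a$, inequality \eqref{CR} becomes
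\begin{equation}\label{CRlim}
\Tr(N^*R)\le D_\infty+\frac12\|A^{-1/2}NS^{1/2}\|_\HS^2 .
\end{equation}
By density, this holds for every operator $N$ of finite rank.

If $Sf=0$, the choice $N=-s\,f\otimes f$ with $s\to\infty$ shows that $f=0$. Next take $N=A^{1/2}M$, where $M$ has finite rank and range in the domain of $A^{1/2}$. Then \eqref{CRlim} shows that $M\mapsto\Tr((A^{1/2}M)^*R)$ is bounded in the Hilbert--Schmidt norm. Hence $R\in\mathcal R$. In particular $R$ is compact, so the injective operator $S$ is invertible. Letting $M$ tend to $A^{1/2}RS^{-1}$, we find
\[
D_\infty\ge\frac12\|A^{1/2}RS^{-1/2}\|_\HS^2 .
\]

Finally, apply Lemma \ref{lem:rank} with an arbitrarily small $\eta$. By \eqref{rankone}, $\Cor_n(f\otimes f)\to[f\otimes f,R]$. Together with \eqref{rem} and \eqref{small}, this gives $\Cor_n(\gamma)\to[\gamma,R]$. Therefore \eqref{energy} and Lemma \ref{lem:gauss} imply
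\[
\limsup_{n\to\infty}(\Lambda_n-n\ce)\le\ep+G(S)\le\ep+\cb(\vp).
\]
The maximizer $\vp$ does not depend on $\ep$, and the upper limit is finite by Step 3. Combined with Step 1, this proves all three assertions.
\end{proof}

\section{Moment bounds and asymptotics}

We now transfer Theorem \ref{thm:eigen} to equation \eqref{spde}. When $\kappa=1$, we write $\psi_t(p)=\log\be[u(t,x)^p]$. This is a convex function of $p$.

\subsection{Regularization of the noise}

As in \cite[Section 4.1]{HHLNT}, let $W_\ep$ be the spatial convolution of $W$ with $\hk_\ep$. Its spatial covariance is $\gamma_\ep=\hk_{2\ep}*\gamma$. The corresponding solution satisfies the classical Feynman--Kac formulas
\begin{align}
u_\ep(t,x)&=\be_B\exp\Big(\int_0^tW_\ep(ds,x+B_{t-s})-\frac t2\gamma_\ep(0)\Big),\label{FK}\\
\be\prod_{j=1}^nu_\ep(t,x_j)&=\be_B\exp\Big(\sum_{i<j}\int_0^t\gamma_\ep(x_i+B^i_s-x_j-B^j_s)\,ds\Big),\label{FKn}
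\end{align}
where $B,B^1,\dots,B^n$ are independent Brownian motions.

The chaos kernels of $u_\ep$ are those of $u$, convolved with $\hk_\ep$ in each space variable. They have smaller norms and converge to those of $u$. For $p\ge2$, Nelson's hypercontractive inequality reads $\|\sum_mI_m\|_{L^p(\Omega)}^2\le\sum_m(p-1)^m\be I_m^2$, where $I_m$ belongs to the $m$th chaos. Hence $u_\ep(t,x)\to u(t,x)$ in every $L^p(\Omega)$. As observed by L\^e \cite{Le}, it also gives
\begin{equation}\label{hyper}
\|u_\ep(t,x)\|_{L^p(\Omega)}^2\le\mm\big((p-1)^{1/H}t\big),\qquad\|u_\ep(t,x)-1\|^2_{L^p(\Omega)}\le\mm\big((p-1)^{1/H}t\big)-1 .
\end{equation}
The next lemma adapts known arguments to our noise. Part (ii) follows \cite{CH,MF}.

\begin{lemma}\label{lem:basic}
\emph{(i)} The map $t\mapsto\psi_t(p)$ is subadditive for $p\ge1$. It is superadditive and nonincreasing for $0<p\le1$. The limit $\lambda(p)=\lim_{t\to\infty}\psi_t(p)/t$ exists for all $p>0$, and $\psi_t(p)\ge t\lambda(p)$ for $p\ge1$. Moreover, $\log\mm(t)\le C(t^H+t)$.

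\noindent\emph{(ii)} We have $u(t,x)>0$ almost surely, and $-\be\log u_\ep(t,x)\le C(t^H+t)$ uniformly in $\ep$.

\noindent\emph{(iii)} Let $\mathcal N$ be a standard normal variable, and define $z(y)$ by $\bp(\log u(t,x)>y)=\bp(\mathcal N>z(y))$. Then $z$ is concave.
\end{lemma}

\begin{proof}
By \eqref{FK}, $u_\ep(t+s,x)=\int u_\ep(s,y)\,\Pi(dy)$. Here $\Pi$ is a random positive measure, independent of $u_\ep(s,\cdot)$, whose total mass has the law of $u_\ep(t,x)$. Apply Jensen's inequality to the normalization of $\Pi$, use stationarity in $y$, and let $\ep\to0$. This gives the subadditivity and superadditivity in (i). The same argument shows that $\be\log u_\ep(t,x)$ is superadditive. Jensen's inequality conditionally on $\Pi$ gives the monotonicity. The rest of (i) follows from Fekete's lemma and the bound $\mm(t)\le1+Ct^H$ for $t\le1$.

Let $g_1,g_2,\dots$ be the values of $W$ on an orthonormal basis, and put $U=\be[u_\ep(t,x)\mid g_1,\dots,g_N]$. By \eqref{FK}, $U$ is an average of exponentials of affine functions of $(g_1,\dots,g_N)$. Hence $\log U$ is smooth and convex. Ehrhard's inequality \cite{Eh} implies that the function $z$ associated with any convex function of a Gaussian vector is concave. This property is preserved under convergence in law, so (iii) follows once we know that $u(t,x)>0$.

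We have $\be U=1$ and $\be U^2+\be|\nabla U|^2\le1+\sum_{m\ge1}(1+m)a_mt^{mH}$. Fix $t_0$ and let $t\le t_0$. By the Paley--Zygmund and Markov inequalities, the set $O=\{U\ge\frac12,\ |\nabla U|\le C\}$ has Gaussian measure at least $c$, uniformly in $N$ and $\ep$. Convexity gives
\[
\log U\ge-\log2-2C\operatorname{dist}(\cdot,O).
\]
By Gaussian concentration, $\be U^{-2}\le C$. By Fatou's lemma, the same bound holds for $u_\ep(t,x)$ and $u(t,x)$. In particular $u(t,x)>0$.

Finally, $y-1-\log y\le(y-1)^2/y$ for $y>0$. For $t\le1$, \eqref{hyper} then gives
\[
-\be\log u_\ep(t,x)\le\|u_\ep(t,x)-1\|_{L^4(\Omega)}^2\,\|u_\ep(t,x)^{-1}\|_{L^2(\Omega)}\le Ct^H .
\]
Superadditivity completes the proof of (ii).
\end{proof}

The following estimate is a version of \cite[Theorem 1.2]{HLN} that is uniform in $n$ and $t$.

\begin{proposition}\label{prop:int}
For every integer $n\ge2$ and every $t\ge0$, with $T=(n-1)^{1/H}t$,
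\[
T\Lambda_n\le\psi_t(n)\le T\Lambda_n+Cn\log(2+T).
\]
\end{proposition}

\begin{proof}
By scaling, $u(t,x)$ has the law of the solution at time $T$ with noise $(n-1)^{-1/2}W$. Put
\[
\mathcal V=\frac1{n-1}\sum_{i<j}\gamma_\ep(x_i-x_j),\qquad\cl=\tfrac12\Delta+\mathcal V .
\]
By \eqref{FKn}, $e^{T\cl}1(0)\to e^{\psi_t(n)}$ as $\ep\to0$. Let $\Lambda_{n,\ep}$ be the top of the spectrum of $\cl$. In \eqref{split}, $\hk_{2\ep}*v\to v$ uniformly and $\hk_{2\ep}*\ell\to\ell$ in $L^2$. So \eqref{form} gives $\Lambda_{n,\ep}\to\Lambda_n$.

By \eqref{FKn} and H\"older's inequality, the function $e^{T\cl}1$ is largest at $0$. The kernel of $e^{T\cl}$ is positive and symmetric, so Schur's test gives $e^{T\Lambda_{n,\ep}}\le e^{T\cl}1(0)$. This proves the lower bound.

For the upper bound, let $B$ be a Brownian motion in $\R^n$. By \eqref{FKn} for the noise $(2/(n-1))^{1/2}W$, together with \eqref{hyper} and scaling,
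\begin{equation}\label{double}
\be_B\exp\Big(2\int_0^T\mathcal V(B_s)\,ds\Big)\le\mm(2^{1/H}T)^{n/2}\le e^{Cn(1+T)} .
\end{equation}
This settles the case $T\le1$. By the Cauchy--Schwarz inequality, it also gives $|e^{\cl}f(0)|\le e^{Cn}\|f\|_2$.

For $T\ge1$, let $O\subset\R^n$ be the centered ball of radius $C_1\sqrt n\,T$. Its volume is at most $(CC_1T)^n$, so
\[
e^{T\cl}\1_O(0)\le e^{Cn}\,e^{(T-1)\Lambda_{n,\ep}}\,(CC_1T)^{n/2}.
\]
Moreover, $\bp(B_T\notin O)\le2^{n/2}e^{-C_1^2nT/4}$. If $C_1$ is a large constant, then \eqref{double} and the Cauchy--Schwarz inequality give $e^{T\cl}\1_{O^c}(0)\le1$. We conclude by letting $\ep\to0$ and using $\Lambda_n\ge0$.
\end{proof}

\subsection{Sharp intermittency estimates}

We return to a general $\kappa>0$ in the statements, and write $\tau=\kappa^{1-1/H}t$.

\begin{theorem}\label{thm:main}
Let $\frac14<H<1$, and let $u$ solve \eqref{spde}. There are a constant $C$ and a bounded function $\ep(p)$, both depending only on $H$, with $\ep(p)\to0$ as $p\to\infty$ and with the following property. For all real $p\ge2$, all $t\ge0$ and all $x\in\R$, with $T=(p-1)^{1/H}\tau$,
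\[
\big(p\ce+\cb-\ep(p)\big)T\le\log\be[u(t,x)^p]\le\big(p\ce+\cb+\ep(p)\big)T+Cp\log(2+T).
\]
In particular, for each fixed $t>0$, as $p\to\infty$,
\begin{equation}\label{twoterm}
\frac1\tau\log\be[u(t,x)^p]=\ce\,p^{1+\frac1H}+\Big(\cb-\frac\ce H\Big)p^{\frac1H}+o\big(p^{\frac1H}\big),
\end{equation}
and the Lyapunov exponent $\lambda(p)$ has the same expansion.
\end{theorem}

\begin{proof}
Put $P(p)=(p-1)^{1/H}(p\ce+\cb)$. Proposition \ref{prop:int} and Theorem \ref{thm:eigen} give $\lambda(n)=P(n)+o(n^{1/H})$ for integers $n$. Also $P''(p)=O(p^{1/H-1})$ for large $p$. Write $p=n+s$ with $0\le s<1$.

For the upper bound, use $\psi_t(p)\le(1-s)\psi_t(n)+s\psi_t(n+1)$ and Proposition \ref{prop:int}. For the lower bound, Lemma \ref{lem:basic}(i) and the convexity of $\lambda$ give
\[
\psi_t(p)\ge t\lambda(p)\ge t\big(\lambda(n)+s(\lambda(n)-\lambda(n-1))\big).
\]
In both cases, the resulting combination of values of $\lambda$ equals $P(p)+o(p^{1/H})$. Formula \eqref{twoterm} follows because $p\log p=o(p^{1/H})$.
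\end{proof}

\begin{remark}
For $H=\frac12$ one has $\lambda(n)=n(n^2-1)/24$ \cite{Ch15}, so that $\ce=\frac1{24}$ and $\cb=\frac1{12}$. For $H<\frac12$, the first term of \eqref{twoterm} is the one found in \cite{CHNT}, whose variational constant equals $(c_H/2)^{-1/H}\ce$.
\end{remark}

\begin{corollary}\label{cor:tail}
For each fixed $t>0$, as $y\to\infty$,
\[
\log\bp\big(\log u(t,x)>y\big)=-\frac1{1+H}\Big(\frac H{(1+H)\ce\tau}\Big)^Hy^{1+H}+\frac{H\cb-\ce}{(1+H)\ce}\,y+o(y).
\]
\end{corollary}

\begin{proof}
Write the right side as $-I(y)+o(y)$, where $I$ consists of the two explicit terms. Then $I''(y)$ is a positive multiple of $y^{H-1}$. A direct computation turns \eqref{twoterm} into
\begin{equation}\label{legendre}
\psi_t(p)=py-I(y)+o(y)\qquad\text{for }p=I'(y).
\end{equation}
Chebyshev's inequality now gives the upper bound.

For the lower bound we use the concave function $z$ of Lemma \ref{lem:basic}(iii). It is finite for large $y$, since $u(t,x)$ is unbounded by \eqref{twoterm}. Concavity gives $z(y)=O(y)$, so
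\[
-\log\bp(\log u(t,x)>y)=\tfrac12z(y)^2+O(\log y).
\]
Put $b=\sqrt{2I}$. Then $b(y)$ is of order $y^{(1+H)/2}$, and $b''(y)=O(y^{(H-3)/2})$. The upper bound says that $z(y)\ge b(y)-o(y^{(1-H)/2})$.

If the lower bound fails, there are $\delta>0$ and $y_j\to\infty$ such that $z(y_j)\ge b(y_j)+\delta y_j^{(1-H)/2}$. Put $h_j=\eta y_j^{1-H/2}$. Concavity of $z$ between $y_j$ and $y_j\pm h_j$ gives
\[
z(y)\ge b(y)+\big(\delta/2-C\eta^2-o(1)\big)y_j^{(1-H)/2}\qquad\text{for }|y-y_j|\le h_j/2 .
\]
Fix $\eta$ small. On this interval we then have $\log\bp(\log u(t,x)>y)\le-I(y)-cy_j$.

Let $p=I'(y_j)$. For $y>0$ outside the interval, convexity of $I$ gives
\[
py-I(y)\le py_j-I(y_j)-c\,y_j^{H/2}|y-y_j| .
\]
The last term is at least of order $y_j$, and it dominates the error $o(y)$ in the upper bound. We insert both estimates into
\[
e^{\psi_t(p)}=\int_\R pe^{py}\,\bp(\log u(t,x)>y)\,dy ,
\]
where the region $y\le0$ contributes at most $1$. We find $\psi_t(p)\le py_j-I(y_j)-cy_j$ for large $j$, which contradicts \eqref{legendre}.
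\end{proof}

Our last result covers all positive orders and all times. Its proof uses the coarse-graining and change of measure method for directed polymers; see Lacoin \cite{La1,La2}.

\begin{theorem}\label{thm:allp}
Let $\frac14<H<1$. There are constants $c,C>0$, depending only on $H$, such that for all $t>0$, $x\in\R$ and all real $p>0$ with $p\ne1$,
\[
c\le\frac{\log\be[u(t,x)^p]}{p(p-1)\big(\tau^H+(1+p)^{\frac1H-1}\tau\big)}\le C .
\]
\end{theorem}

\begin{proof}
\textit{Step 1: The case $p\ge2$.}
The upper bound follows from \eqref{hyper} and Lemma \ref{lem:basic}(i). For the lower bound, put $n=\lfloor p\rfloor$, so that $\psi_t(p)\ge\psi_t(n)$. Proposition \ref{prop:int} gives $\psi_t(n)\ge n(n-1)^{1/H}\ce t$. Jensen's inequality in \eqref{FKn}, followed by $\ep\to0$, gives $\psi_t(n)\ge\binom n2a_1t^H$.

\medskip\noindent\textit{Step 2: Reduction of the case $p<2$.}
The function $\psi_t$ is convex and vanishes at $0$ and $1$. Hence $|\psi_t(p)|\le|p-1|\,\psi_t(2)$. Jensen's inequality and Lemma \ref{lem:basic}(ii) also give $-\psi_t(p)\le Cp(t^H+t)$. These two estimates prove the upper bound. By convexity again,
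\[
|\psi_t(p)|\ge2\min(p,|p-1|)\,|\psi_t(\tfrac12)| .
\]
It remains to show that $-\psi_t(\frac12)\ge c(t^H+t)$.

Let $t\le1$, and abbreviate $u=u(t,x)$. By H\"older's inequality and \eqref{hyper},
\[
a_1t^H\le\be(u-1)^2\le\|\sqrt u-1\|_{L^2(\Omega)}\|\sqrt u+1\|_{L^4(\Omega)}\|u-1\|_{L^4(\Omega)}\le Ct^{H/2}\|\sqrt u-1\|_{L^2(\Omega)}.
\]
Therefore
\[
-\psi_t(\tfrac12)\ge1-\be\sqrt u=\tfrac12\be(\sqrt u-1)^2\ge ct^H .
\]
Since $\psi_t(\frac12)$ is nonincreasing in $t$, it now suffices to find $L$ such that $\be\sqrt{u(NL,x)}\le2^{-N}$ for all integers $N\ge1$.

\medskip\noindent\textit{Step 3: Coarse graining.}
Let $\ep\le1\le L$ and $I_i=[i\sqrt L,(i+1)\sqrt L)$. For a probability measure $\nu$ on $I_0$ and a Borel set $O$, define
\[
Z(\nu,O)=\be_B\Big[\exp\Big(\int_0^LW_\ep(ds,B_s)-\frac L2\gamma_\ep(0)\Big);\,B_L\in O\Big],
\]
where $B_0$ has law $\nu$. Put $s_i=\sup_\nu\be\sqrt{Z(\nu,I_i)}$. Reverse time in \eqref{FK}, and decompose according to the intervals that contain $B_L,\dots,B_{NL}$. Subadditivity of the square root, independence of the time blocks and translation invariance give
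\[
\be\sqrt{u_\ep(NL,0)}\le\Big(\sum_{i\in\mathbb Z}s_i\Big)^N .
\]
By Jensen's inequality, $s_i\le Ce^{-i^2/8}$. We show that $\sup_\nu\be\sqrt{Z(\nu,\R)}\to0$ as $L\to\infty$, uniformly in $\ep\le1$. Then $\sum_is_i\le\frac12$ for large $L$, and we conclude by letting $\ep\to0$.

Define $f$ by $\cf f(\xi)=|\xi|^{2H-1}e^{-\xi^2}$. Then $\|f\|_\gamma<\infty$ and $\gamma*f=c\,\hk_2$. The variable
\[
Y=L^{-(1+H)/2}\,W\big(\1_{[0,L]}\otimes f(\cdot/\sqrt L)\big)
\]
is centered Gaussian with variance $\|f\|_\gamma^2$. Let $\mathbf Q$ be the probability measure with density $Z(\nu,\R)$ with respect to $\bp$. By the Cameron--Martin formula, the law of $Y$ under $\mathbf Q$ is that of the same Gaussian variable plus the independent shift
\[
c\,L^{H/2}\int_0^1\hk_{2+\ep/L}(B_s)\,ds ,
\]
where $B$ is a Brownian motion started in $[0,1)$. This shift tends to infinity in probability, uniformly in $\nu$ and $\ep$. For every $y$, the Cauchy--Schwarz inequality gives
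\[
\be\sqrt{Z(\nu,\R)}\le\bp(Y>y)^{1/2}+\mathbf Q(Y\le y)^{1/2}.
\]
Letting $L\to\infty$ and then $y\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:allp} shows that $\lambda(p)$ is of order $p(p-1)(1+p)^{1/H-1}$ on all of $(0,\infty)$. In particular, $\lambda(p)<0$ for $0<p<1$, and $\lambda(p)$ vanishes linearly at $p=1$. The term $p^2\tau^H$ cannot be dropped. Taking $\tau=n^{-1-1/H}$ shows that the prefactor $c_3$ in \cite[Theorem 4.3]{HHLNT} has to depend on $n$; the proof given there yields $c_3^n$.
\end{remark}

\end{document}
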